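\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{crl}{Corollary}
\newtheorem{st}{Statement}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rk}{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{{\cal P}}
\newcommand{\cC}{{\cal C}}

\title{A Quadratic Form and Cobordisms of Free Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Using only the Gaussian parity, we associate a quadratic form with every
diagram of a free knot. For a slice knot this form vanishes on a large
subspace of an explicit shape. Manturov's sliceness obstruction $L$ is, up to
a factor, the value of the form at one vector of this subspace.

The signature $\sigma$ and the nullity $\nu$ of the form satisfy
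$4g\ge|\sigma|-\nu+1$ for every checkerboard spanning surface of genus $g$.
Hence the checkerboard genus of free knots is unbounded, even when $L=0$. The
constant $4$ is optimal, and the checkerboard condition cannot be dropped. We
also deduce that the cobordism group of long free knots is neither commutative
nor finitely generated.
\end{abstract}

\section{Introduction}

A closed curve generically immersed in a closed oriented surface is {\em
slice} if the surface bounds an oriented $3$-manifold in which the curve bounds
a singular disc. Carter \cite{Ca} discovered that some curves are not slice.
His argument, developed by Turaev \cite{Tu1}, has two ingredients. First, the
double lines of the disc match the crossings of the curve with each other.
Second, the intersection form of the surface has to vanish on the homology
classes given by this matching. When the disc is replaced by a surface with few
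handles, the form has small rank on these classes, and this gives lower bounds
for the genus.

If we remember only the order in which the curve visits its crossings, we get a
{\em free knot} \cite{Tu2,Ma1,Gib}. Spanning surfaces still make sense, as
abstract surfaces with double lines, triple points and cusps. The first
ingredient survives, but the second one is lost, since there is no longer an
ambient surface.

In \cite{Ma2}, Manturov used {\em parity} to define an integer $L(K)$, and
proved that a free knot with $L(K)\ne0$ is not slice. He also singled out the
{\em checkerboard} (or {\em atomic}) spanning surfaces, which are those on
which the parity of double lines is defined. All discs are checkerboard. For a
narrower class, the {\em $2$-atomic} surfaces, he showed that $L(K)\neq0$
excludes spanning surfaces of every genus. The method gives no estimate of the
genus. The problem of finding such estimates is recorded in \cite{FIKM} and
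raised again in \cite{Ma3}.

Later, Fedoseev and Manturov \cite{FM1} gave a sliceness criterion for diagrams
all of whose crossings are odd. In \cite{FM2} they studied which singularities
a spanning disc needs when repeated deletion of odd crossings exhausts the
diagram. Group-valued versions of $L$ appear in \cite{MM,Ma3}, where they are
proved invariant under Reidemeister moves. The invariants of \cite{IM} concern
another, combinatorial, notion of cobordism. To our knowledge, no free knot was
known to have checkerboard genus greater than one.

In the present paper we supply the missing second ingredient. We construct a
quadratic form $Q_K$ on a space of functions on the arcs of a diagram $K$.
There is a distinguished function $s$ with $L(K)=2|Q_K(s)|$. We prove the
following.

\begin{enumerate}
\item If $K$ is slice, then $Q_K$ vanishes on a subspace defined by a pairing
of the even crossings (Theorem \ref{main}). This subspace contains $s$, so the
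main theorem of \cite{Ma2} is the case of a single vector. The new obstruction
detects knots to which the earlier results do not apply (Example \ref{nonsl}).

\item The least genus $cg(K)$ of a checkerboard spanning surface satisfies
$$4\,cg(K)\ge|\sigma(K)|-\nu(K)+1,$$
where $\sigma$ and $\nu$ are the signature and the nullity of $Q_K$ (Theorem
\ref{genus}). Thus $cg$ can grow linearly with the number of crossings, even
for knots with $L=0$. For every $g$ the inequality determines $cg$ exactly for
some knot with $cg=g$ (Theorem \ref{sharp}).

\item The cobordism group of long free knots is not commutative and not
finitely generated (Theorem \ref{group}).
\end{enumerate}

We do not settle whether the slice genus taken over {\em all} spanning surfaces
is unbounded. We show that $|\sigma|-\nu$ and $L$ cannot decide this: both are
arbitrarily large for knots of slice genus one (Statement \ref{one}).

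The pairing of crossings, and the plan of bounding the genus by a form attached
to this pairing, are due to Carter and Turaev. The parity of double lines is
due to Manturov. Our form is reminiscent of the Goeritz matrix \cite{Goe}, and
our inequality of the Murasugi--Tristram inequality \cite{Mu,Tr}. What is new
is the form itself and the conservation law behind it (Lemma \ref{flow}). The
proofs are self-contained and use no Morse theory.

Here is the plan. After fixing notation we define the form and compute
examples. Then we recall spanning surfaces and the parity of their double
lines. Next we state and prove the main theorem, and pass to surfaces of higher
genus and to the cobordism group. We end with open problems.

\subsection{Free Knots}

A {\em diagram} $K$ is a word in which every letter occurs twice. We write it
along an oriented circle $S$, starting from a base point, and join equal
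letters by {\em chords}. Gluing the two ends of every chord turns $S$ into a
framed $4$-graph, whose vertices are the {\em crossings} of $K$.

The chord ends are numbered $1,\dots,2n$, and $u^*$ denotes the other end of
the chord containing the end $u$. The ends cut $S$ into {\em arcs}. We write
$u^-$ and $u^+$ for the arcs before and after $u$. The arc $1^-=(2n)^+$ is the
{\em base arc}.

The Reidemeister moves are the following operations and their inverses:
deleting a subword $aa$; deleting two subwords $ab,ab$ or $ab,ba$; reversing
three disjoint two-letter subwords formed by the letters $\{a,b\}$, $\{b,c\}$,
$\{a,c\}$. A {\em long free knot} is a diagram up to these moves and renaming
of letters. For a {\em free knot} one also forgets the base point and the
orientation.

We write $AB$ for the concatenation of diagrams and $\overline A$ for the
reversed word. Different factors of a product are always written in disjoint
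alphabets.

\subsection{The Gaussian Parity and the Invariant $L$}

A chord is {\em even} or {\em odd} according to the parity of the number of
chords linked with it. We apply the same words to its ends. Put
$\eps(u)=(-1)^u$. The two ends of an even chord have opposite signs $\eps$. The
two ends of an odd chord $x$ have a common sign, denoted by $\eps(x)$. Let
$e(K)$ be the number of even chords, and let $f(K)$ be the diagram obtained by
deleting the odd ones.

Let $s$ be the function on arcs which equals $1$ on the base arc, changes sign
at every even end, and does not change at odd ends. For an odd end $u$ let
$s(u)$ be its value on both sides of $u$. Set
\begin{equation}\label{l}
l(K)=\sum_{u\ {\rm odd\ end}}\eps(u)s(u)s(u^*),\qquad L(K)=|l(K)|.
\end{equation}
This is the invariant of \cite{Ma2}. There it is defined as the absolute value
of the final height of a walk in a Cayley graph, with one step for each end.
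Even ends give horizontal steps. An odd end $u$ gives the vertical step
$\pm(-1)^{u-1}$, with the plus sign when its chord is linked with an even
number of even chords, that is, when $s(u)=s(u^*)$. So the final height is
$-l(K)$.

\section{A Quadratic Form of a Diagram}

Fix a field $\Bbbk$. In all examples, and whenever we speak of signatures,
$\Bbbk=\R$.

\begin{dfn}
A $\Bbbk$-valued function $z$ on the arcs of $K$ is {\em admissible} if
\begin{enumerate}
\item $z(u^-)=z(u^+)$ for every odd end $u$; we denote this value by $z(u)$;
\item $z(u^-)+z(u^+)=z(v^-)+z(v^+)$ for every even chord $c=\{u,v\}$; we denote
this value by $j_c(z)$.
\end{enumerate}
On the space $\Lambda_K$ of admissible functions we define
$$Q_K(z)=\sum_{x=\{u,v\}\ {\rm odd\ chord}}\eps(x)\,z(u)\,z(v).$$
We write $\sigma(K)$ and $\nu(K)$ for the signature and the nullity of $Q_K$
over $\R$.
\end{dfn}

An admissible function is determined by its value on the base arc and the
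numbers $j_c$. Conversely, arbitrary such data can be propagated along the
word. They define an admissible function if we come back to the initial value,
and this is one linear equation. Therefore
\begin{equation}\label{dim}
e(K)\le\dim\Lambda_K\le e(K)+1.
\end{equation}
The function $s$ is admissible, with all $j_c(s)=0$, and (\ref{l}) says that
$$l(K)=2Q_K(s).$$

A change of the base point or of the orientation multiplies $Q_K$ by $\pm1$.
Like the Goeritz matrix, $Q_K$ depends on the diagram. Our theorems hold for
every diagram of a given free knot, so any convenient one may be used.

\begin{lm}\label{const}
Over $\R$, the constant functions lie in the radical of $Q_K$. The numbers of
odd chords with $\eps=1$ and with $\eps=-1$ are equal.
\end{lm}

\begin{proof}
Let $z\in\Lambda_K$. The sum $\sum_u\eps(u)(z(u^-)+z(u^+))$ over all ends
vanishes, because each arc enters it twice with opposite signs. The terms of
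the two ends of an even chord cancel. Hence $\sum\eps(u)z(u)=0$, the sum being
over odd ends. For $z=1$ this is the second claim. It follows that
$Q_K(z+1)=Q_K(z)$ for all $z$.
\end{proof}

We shall use the standard fact that a subspace $U\subset\Lambda_K$ on which the
real form $Q_K$ vanishes satisfies $2\dim U\le\dim\Lambda_K+\nu(K)-|\sigma(K)|$.
Together with (\ref{dim}), it gives
\begin{equation}\label{iso}
2\dim U\le e(K)+1+\nu(K)-|\sigma(K)|.
\end{equation}

\subsection{Examples}

Take two arcs $I,I'$ of a diagram, a sign $\kappa=\pm1$, and four new letters.
Insert one of the words $axay$, $xaya$ into $I$, and one of the words $bybx$,
$ybxb$ into $I'$. Choose them so that all ends of $a$ and $b$ get the sign
$\eps=\kappa$. We call this adding a {\em bridge of sign $\kappa$} between $I$
and $I'$.

The four new chords are odd, with $\eps(x)=\eps(y)=-\kappa$, and the old ends
keep their signs. So the space of admissible functions is unchanged, and the
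form is changed by the summand
$$\kappa\,(z(I)-z(I'))^2 .$$

Start with the word $c_1c_1c_2c_2\cdots c_kc_k$. An admissible function takes
an arbitrary value $p_i$ on the arc inside $c_i$, and one arbitrary value $r$
on all the other arcs. By adding bridges, we can realize every integer
symmetric matrix as the matrix of $Q$ in the variables $p_i-r$. We need two
special cases.

\begin{ex}\label{exJ}
Let $J_k$ be the word $cc$ with $k$ positive bridges between its two arcs. Then
$Q=k(p-r)^2$. The function $s$ has $r=1$, $p=-1$, so $l(J_k)=8k$. We put
$$J=J_1=c\,axay\,c\,ybxb.$$
\end{ex}

\begin{ex}\label{exK}
Let $K_k$ be the word $c_1c_1\cdots c_kc_k$ with one positive bridge between
the arcs inside $c_i$ and $c_{i+1}$, for each $i<k$. It has $5k-4$ chords, and
$$Q=\sum_{i=1}^{k-1}(p_i-p_{i+1})^2,\qquad\sigma(K_k)=k-1,\qquad\nu(K_k)=2.$$
The function $s$ has all $p_i=-1$, so $L(K_k)=0$.
\end{ex}

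\section{Slice Genus and Cobordisms of Free Knots}

As in \cite{Ma2}, a {\em spanning surface} for $K$ is a compact connected
oriented surface $F$ with $\partial F=S$, together with a generic map onto a
$2$-complex. The map glues the two ends of each chord, and its singularities
are double lines, triple points and cusps. We shall work on $F$ itself, where
this amounts to the following data.

\begin{enumerate}
\item A finite system $\Psi$ of closed curves and proper arcs in $F$, whose
endpoints are exactly the chord ends. Its only singularities are transverse
double points, called {\em nodes}. The components of $\Psi$ with the nodes
removed are the {\em edges}, and the components of $F\setminus\Psi$ are the
{\em faces}.

\item An involution $\tau$ of the union of the edges, which describes the
gluing. It takes edges to edges, and $\tau(u)=u^*$ on the boundary. It has
finitely many fixed points, the {\em cusps}, near which it is a reflection of
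the curve.

\item A partition of the nodes into triples, called {\em triple points}. Small
discs around the three nodes, the {\em sheets}, are glued by $\tau$ like the
three coordinate planes in $\R^3$. Any two of the sheets share an {\em axis}.
\end{enumerate}

If we glue the edges by $\tau$ and continue straight through the triple points,
we obtain the {\em double lines}. Each of them is parametrized by a circle or
by a segment. Every endpoint of such a segment is a cusp or a crossing of $K$,
and each crossing occurs exactly once as an endpoint.

\begin{dfn}
The {\em slice genus} $sg(K)$ is the least genus of a spanning surface, and $K$
is {\em slice} if $sg(K)=0$. A spanning surface is {\em checkerboard} if its
faces can be coloured black and white so that the two sides of every edge have
different colours. The least genus of such a surface is the {\em checkerboard
genus} $cg(K)$.
\end{dfn}

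A colouring exists if and only if every generic closed curve in $F$ meets
$\Psi$ an even number of times. So discs are checkerboard, and $cg(K)=0$ if and
only if $K$ is slice. Diagrams related by Reidemeister moves are joined by an
annulus of the above kind \cite{Ma2}. Such an annulus is checkerboard, because
its boundary circles meet $\Psi$ an even number of times. Hence $cg$, like
$sg$, is an invariant of free knots.

All the surfaces we construct are of the following type. Let $\mu$ be an
involution of the set of ends without fixed points, such that
$\mu(u^*)=\mu(u)^*$. Take a collar of $S$, attach an untwisted band for each
pair $\{u,\mu(u)\}$, and cap all boundary circles except $S$ by discs. Let
$\Psi$ consist of disjoint arcs running through the bands from $u$ to $\mu(u)$.
Glue the arc starting at $u$ to the arc starting at $u^*$. If $\mu(u)=u^*$,
this folds an arc in half and creates a cusp. We get a spanning surface
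$F_\mu$.

Its faces correspond to the cycles of the permutation $u^-\mapsto\mu(u)^+$ of
the arcs of $K$. If there are $\varphi$ faces and $n$ chords, then its genus
$g$ satisfies
\begin{equation}\label{euler}
2g=n+1-\varphi .
\end{equation}

\begin{st}\label{elem}
If $\eps(\mu(u))=-\eps(u)$ for all $u$, then $F_\mu$ is checkerboard. Every
diagram with $n$ chords has $cg(K)\le n/2$.
\end{st}

\begin{proof}
Colour the arc $u^-$ black if $\eps(u)=1$ and white otherwise. The arcs $u^-$
and $\mu(u)^+$ then have the same colour, so the colouring extends to the
faces.

To find such a $\mu$, put $\mu(u)=u^*$ for the even ends. By Lemma
\ref{const}, the odd chords can be split into pairs with opposite signs. Let
$\mu$ match the ends of the two chords of each pair. Now apply (\ref{euler}).
\end{proof}

\section{Parity of Double Lines}

Let $F$ be a checkerboard spanning surface. The colours alternate along $S$, so
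we may assume that $u^-$ is black exactly when $\eps(u)=1$. Direct every edge
so that the black face is on its left. Then the edge at an end $u$ points into
$F$ exactly when $\eps(u)=1$.

\begin{dfn}
An edge $E$ is {\em odd} if $\tau$ takes its direction to the direction of
$\tau(E)$. Otherwise it is {\em even}.
\end{dfn}

This is Manturov's parity of double lines \cite{Ma2}. We prove its properties
in the form in which we need them.

At a node, two opposite half-edges point towards the node and the other two
point away from it. Accordingly, on each sheet of a triple point one axis is
{\em incoming} and the other is {\em outgoing}.

\begin{lm}\label{par}
The parity is constant along double lines. A line ending at a crossing of $K$
has the parity of this crossing, and a line ending at a cusp is even. At a
triple point, either all three axes are even, or one is even and two are odd.
\end{lm}

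\begin{proof}
The edges at $u$ and $u^*$ are odd if and only if both point into $F$ or both
point out of $F$. This means $\eps(u)=\eps(u^*)$. Near a cusp $\tau$ reverses
the direction, so the edge is even.

At a triple point, a half of an axis is odd if and only if the axis is incoming
on both of its sheets or on neither. This condition is the same for the two
halves, so the parity does not change along the line.

Finally, there are exactly three pairs (axis, sheet) in which the axis is
incoming. An even axis occurs in one such pair, and an odd axis in none or two.
So the number of even axes is odd.
\end{proof}

Following \cite{Ma2}, we call a checkerboard surface {\em $2$-atomic} if every
generic closed curve meets the even edges an even number of times.

\section{Sliceness of Free Knots. The Main Theorem}

\begin{dfn}
A {\em pairing} $\cP$ of a diagram $K$ is a partition of its even chords into
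{\em blocks} of one or two chords, together with a sign $\theta=\pm1$ for each
block of two chords. The number of blocks is denoted by $|\cP|$. We put
$$\Phi_\cP=\{z\in\Lambda_K:\ j_c(z)=\theta\,j_{c'}(z)\mbox{ for each block }
\{c,c'\}\mbox{ with sign }\theta\}.$$
\end{dfn}

A function in $\Phi_\cP$ is determined by its value on the base arc and by one
number $j_c$ for each block. Thus $\dim\Phi_\cP\le|\cP|+1$. Note also that
$|\cP|\ge e(K)/2$, and that $s\in\Phi_\cP$ for every $\cP$.

\begin{thm}[Main Theorem]\label{main}
If $K$ is slice, then it has a pairing $\cP$ such that, over every field,
$\dim\Phi_\cP=|\cP|+1$ and $Q_K$ vanishes identically on $\Phi_\cP$.
\end{thm}

\begin{crl}\label{cor}
If $K$ is slice, then $L(K)=0$ and $|\sigma(K)|<\nu(K)$.
\end{crl}

\begin{proof}
The first claim is $Q_K(s)=0$. For the second, apply (\ref{iso}) to
$U=\Phi_\cP$, whose dimension is at least $e(K)/2+1$.
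\end{proof}

\begin{ex}\label{nonsl}
For $k\ge3$ the knot $K_k$ of Example \ref{exK} is not slice. Here $L(K_k)=0$.
Moreover, $f(K_k)=c_1c_1\cdots c_kc_k$ is a trivial knot and is fixed by $f$.
So $L$ vanishes on all the iterated projections of $K_k$, and the diagram lies
outside the classes treated in \cite{FM1,FM2}.
\end{ex}

A generic singular disc in a $3$-manifold is a spanning disc in our sense.
Hence no curve on a surface whose word violates the conclusion of Theorem
\ref{main} is slice.

The proof of the theorem has two steps. First we show that $Q_K$ vanishes on
the functions which extend suitably over the surface. Then we show that many
functions extend. In both steps $F$ is a checkerboard spanning surface of
arbitrary genus $g$.

\subsection{The flow along the odd lines}

Call a $\Bbbk$-valued function $z$ on the faces of $F$ {\em admissible} if
\begin{enumerate}
\item it takes the same value $z(E)$ on the two sides of every odd edge $E$;
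\item for every even edge $E$, the sum of its values on the two sides of $E$
equals the corresponding sum for $\tau(E)$.
\end{enumerate}
By Lemma \ref{par}, such a function restricts to a function
$z|_S\in\Lambda_K$.

\begin{lm}\label{flow}
If $z$ is admissible on $F$, then $Q_K(z|_S)=0$.
\end{lm}

\begin{proof}
Glue each odd edge $E$ to $\tau(E)$ and discard the closed edges. Since $\tau$
preserves the directions of odd edges, we obtain a finite directed graph. Its
vertices are the odd crossings of $K$ and the triple points with two odd axes.
Give the arrow $\{E,\tau(E)\}$ the weight $z(E)\,z(\tau(E))$. The {\em outflow}
of a vertex is the total weight leaving it minus the total weight entering it.
The outflows of all the vertices add up to zero.

The outflow of an odd crossing $x=\{u,v\}$ is $\eps(x)z(u)z(v)$. So the
crossings together contribute $Q_K(z|_S)$, and it remains to show that every
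triple point has outflow zero.

Number the sheets so that the even axis is common to the sheets $1$ and $2$.
Both axes of the sheet $3$ are odd, so $z$ takes a single value $\gamma$ on
this sheet. On the sheet $1$ it takes two values $\alpha,\alpha'$, one on each
side of the even axis. Likewise it takes two values $\beta,\beta'$ on the sheet
$2$. By admissibility,
$$\alpha+\alpha'=\beta+\beta'.$$
The two halves of the axis common to the sheets $1$ and $3$ have weights
$\alpha\gamma$ and $\alpha'\gamma$. The two halves of the axis common to the
sheets $2$ and $3$ have weights $\beta\gamma$ and $\beta'\gamma$. Both axes lie
on the sheet $3$, so one of them is incoming and the other is outgoing. The
outflow is therefore $\pm\gamma(\alpha+\alpha'-\beta-\beta')=0$.
\end{proof}

\subsection{Extending functions over the surface}

Let $A_1,\dots,A_m$ be the even double lines which reach the boundary. Each of
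them joins two even crossings, or an even crossing and a cusp. The sets of
crossings at the ends of these lines partition the even chords into $m$ blocks.

The triple points divide each $A_i$ into pieces. Give these pieces signs
$\omega=\pm1$ by walking along $A_i$. The sign changes at each passage through
a triple point with three even axes, and stays the same at the other triple
points. This is consistent even if $A_i$ visits a triple point several times,
because $A_i$ is parametrized by a segment. If $A_i$ joins two crossings, let
$\theta$ be the product of the signs of its first and last pieces. We have
defined a pairing $\cP(F)$ with $m$ blocks.

\begin{lm}\label{ext}
There is a subspace $U\subset\Phi_{\cP(F)}$ of dimension at least $m+1-2g$
which consists of restrictions of admissible functions on $F$. If $F$ is
$2$-atomic, then $s\in U$.
\end{lm}

\begin{proof}
Let $\lambda=(\lambda_1,\dots,\lambda_m)\in\Bbbk^m$. For an even edge $E$ put
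$j(E)=\omega\lambda_i$ if $E$ lies over a piece of $A_i$ with sign $\omega$.
Put $j(E)=0$ for all other even edges. Then $j(\tau(E))=j(E)$.

With a generic path in $F$ we associate an affine map $\Bbbk\to\Bbbk$. It is
the composition, in the order of the path, of the maps $y\mapsto j(E)-y$ over
all intersections with even edges $E$. Odd edges contribute the identity.

We claim that this map depends only on the homotopy class of the path. Crossing
an edge and coming back gives the identity. So it suffices to consider a small
loop around a node, and there are three cases.
\begin{enumerate}
\item Both curves through the node are odd. The loop meets no even edge.

\item Exactly one curve is even. Then the triple point has one even axis, and
the two even half-edges carry the same value of $j$. The loop applies the same
involution twice.

\item Both curves are even. By Lemma \ref{par} all three axes are even. So the
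four half-edges carry values $a,b,-a,-b$ in cyclic order, and the loop acts by
$$y\mapsto a-y\mapsto b-a+y\mapsto-b-y\mapsto y.$$
\end{enumerate}
This proves the claim.

Take a base point in the face containing the base arc. The group $\pi_1(F)$ has
$2g$ generators. Each of them acts by a map $y\mapsto\pm y+h(\lambda)$, where
$h$ is linear. Let $V$ be the space of pairs $(\lambda,y)\in\Bbbk^{m+1}$ such
that $y$ is fixed by these $2g$ maps. Then $\dim V\ge m+1-2g$.

For $(\lambda,y)\in V$, transporting $y$ along paths defines a function $z$ on
the faces. Its values on the two sides of an odd edge are equal, and its values
on the two sides of an even edge $E$ add up to $j(E)$. So $z$ is admissible.

If an even chord $c$ is an endpoint of $A_i$, then
$j_c(z|_S)=\omega\lambda_i$, where $\omega$ is the sign of the adjacent piece.
Hence $z|_S\in\Phi_{\cP(F)}$, and $z|_S$ determines $(\lambda,y)$. We take for
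$U$ the image of the injective linear map $(\lambda,y)\mapsto z|_S$.

If $F$ is $2$-atomic, then for $\lambda=0$ every loop acts trivially. So
$(0,1)\in V$, and the corresponding element of $U$ is $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be a spanning disc and $\cP=\cP(F)$. Lemma \ref{ext} gives a subspace
$U\subset\Phi_\cP$ with $\dim U\ge|\cP|+1\ge\dim\Phi_\cP$. Thus $U=\Phi_\cP$,
and its dimension is $|\cP|+1$. By Lemma \ref{flow}, $Q_K$ vanishes on it.
\end{proof}

\section{Cobordisms of Higher Genus}

The two lemmas just proved also give an estimate of the genus.

\begin{thm}\label{genus}
Let $K$ have a checkerboard spanning surface of genus $g$. Then there are a
pairing $\cP$ and a subspace $U\subset\Phi_\cP$ of dimension at least
$|\cP|+1-2g$ on which $Q_K$ vanishes. If the surface is $2$-atomic, then
$s\in U$. For every $K$,
\begin{equation}\label{mt}
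4\,cg(K)\ge|\sigma(K)|-\nu(K)+1 .
\end{equation}
\end{thm}

\begin{proof}
The statements about $U$ are Lemmas \ref{flow} and \ref{ext}. Since
$|\cP|\ge e(K)/2$, we have $2\dim U\ge e(K)+2-4g$. Comparing this with
(\ref{iso}) gives (\ref{mt}).
\end{proof}

For a $2$-atomic surface we get $L(K)=0$, which is the higher genus theorem of
\cite{Ma2}. For general checkerboard surfaces, Example \ref{exK} yields the
following.

\begin{crl}
The knot $K_k$ has $n=5k-4$ crossings, $L(K_k)=0$, and
$$cg(K_k)\ge\frac{k-2}4=\frac{n-6}{20}.$$
\end{crl}

By Statement \ref{elem}, no faster than linear growth is possible. We now show
that the constant $4$ in (\ref{mt}) is optimal as well.

\begin{thm}\label{sharp}
For every $g\ge1$ there is a diagram $K$ with
$|\sigma(K)|-\nu(K)+1\ge4g-1$ and $cg(K)=g$.
\end{thm}

\begin{proof}
Consider the word
$$X=c\;c'\;d\;d'\;w\;c\;w\;d\;c'\;w'\;d'\;w'.$$
Its chords $c,c',d,d'$ are even, and $w,w'$ are odd. On each factor of $X^g$
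define
$$\mu=(1\ 2)(3\ 4)(5\ 10)(6\ 9)(7\ 12)(8\ 11).$$
This involution commutes with $u\mapsto u^*$ and reverses $\eps$. So $F_\mu$ is
a checkerboard spanning surface for $X^g$.

Each factor has four black faces, namely $\{2^-\}$, $\{4^-\}$, $\{6^-,10^-\}$
and $\{8^-,12^-\}$. The white arcs follow each other in the order
$1^-,3^-,5^-,11^-,9^-,7^-$, after which comes the arc $1^-$ of the next factor.
Thus all white arcs lie on one face $\Delta$, which is a disc. By
(\ref{euler}), the genus of $F_\mu$ is $g$.

Let $I_0$ be the base arc, which is white. For every other white arc $I$ choose
$N$ paths in $\Delta$ from $I_0$ to $I$, all the paths being pairwise disjoint.
For each path add a negative bridge, inserting its two words at the two
endpoints of the path. Call the resulting diagram $K$.

As the arcs are white, the inserted words are $axay$ and $bybx$. Denote their
ends by $u_1,\dots,u_4$ and $v_1,\dots,v_4$, and extend $\mu$ by
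$$(u_1\ u_2)(v_2\ v_3)(u_3\ v_4)(u_4\ v_1).$$
The extension still commutes with $u\mapsto u^*$ and reverses $\eps$. The first
two pairs can be joined by small arcs in $\Delta$, and the last two by arcs
parallel to the path. All these arcs are disjoint, so the genus does not
change. Hence $cg(K)\le g$.

We have
$$Q_K(z)=Q_{X^g}(z)-N\sum_I(z(I_0)-z(I))^2.$$
Suppose that the sum of squares vanishes, so that $z$ takes one value $r$ on
all white arcs of $X^g$. The ends $5,7,10,12$ are odd, so $z=r$ on
$6^-,8^-,10^-,12^-$. The conditions for the chords $c$ and $d$ then give $z=r$
on $2^-$ and $4^-$. Thus $z$ is constant.

So the sum of squares is positive definite on the quotient of $\Lambda_K$ by
the constants. By Lemma \ref{const}, the form $Q_{X^g}$ also descends to this
quotient. For large $N$ the form $Q_K$ is therefore negative definite on it. By
(\ref{dim}) we get $\nu(K)=1$ and $|\sigma(K)|\ge4g-1$. Now (\ref{mt}) gives
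$cg(K)\ge g$.
\end{proof}

Finally, the checkerboard condition cannot be removed from Theorem
\ref{genus}.

\begin{st}\label{one}
For $m\ge1$ let $W_m=J^m\,h\,\overline{J^m}\,h$, where $h$ is a new letter.
Then $L(W_m)=16m$, $\sigma(W_m)=2m$ and $\nu(W_m)=2$. Consequently
$cg(W_m)\ge m/2$, whereas $sg(W_m)=1$.
\end{st}

\begin{proof}
The reflection in the first letter $h$ exchanges the two large factors and
preserves $\eps$. The even chords are $h$ and the $2m$ copies of $c$, and no
two of them are linked. So an admissible function is given by arbitrary values
$p_i,p_i'$ inside the copies of $c$, a value $r'$ on the other arcs inside $h$,
and a value $r$ on the remaining arcs. We have
$$Q=\sum_{i=1}^m(p_i-r)^2+\sum_{i=1}^m(p_i'-r')^2 .$$
This gives the values of $L$, $\sigma$ and $\nu$. By (\ref{mt}) we have
$4\,cg\ge2m-1$, hence $4\,cg\ge2m$. By Corollary \ref{cor}, $W_m$ is not slice.

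Let $\mu$ exchange the two ends of $h$ and act on the other ends by the
reflection. The $10m$ nested bands give $10m+1$ faces, and the band of $h$
merges the innermost face with the outermost one. There are $10m+1$ chords, so
$F_\mu$ has genus one by (\ref{euler}).
\end{proof}

\section{The Cobordism Group of Long Free Knots}

Call two diagrams $A$ and $B$ {\em cobordant} if $A\overline B$ is slice. We
may view the spanning disc as a square with $A$ on the bottom side and $B$ on
the top side. Such squares can be stacked, and can be placed side by side.
Moreover, $A\overline A$ bounds the disc $F_\mu$, where $\mu$ is the
reflection. So the cobordism classes form a group $\cC$ under concatenation, in
which the inverse of $A$ is $\overline A$.

Pairing $s$ with the other vectors of $\Phi_\cP$ gives invariants of these
classes. For an even end $u$, let $H(u)$ be the part of the sum (\ref{l}) taken
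over the odd ends preceding $u$. An even chord is {\em of the first kind} if it
is linked with an even number of even chords, and {\em of the second kind}
otherwise. Writing $u<v$ for the ends of a chord, we define two elements of
$\Z_2[t,t^{-1}]$:
$$P_K=\sum_{\substack{\text{first kind}\\H(u)\ne H(v)}}t^{|H(v)-H(u)|},
\qquad R_K=\sum_{\text{second kind}}t^{H(u)+H(v)} .$$
The polynomial $P$ is an analogue of Turaev's $u$-polynomial \cite{Tu1}.

\begin{lm}\label{PR}
The quantities $l$, $P$ and $R$ depend only on the class in $\cC$. The first
two are additive, and $R_{AB}=R_A+t^{2l(A)}R_B$.
\end{lm}

\begin{proof}
The diagram $A$ has an even number of ends, and an even number of even ends. So
inside $AB$ the factor $B$ keeps its functions $\eps$ and $s$, and its function
$H$ is shifted by $l(A)$. This gives the product formulas. Reversal changes the
sign of $\eps$ and replaces $H$ by $H-l(A)$, so
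$$l(\overline A)=-l(A),\qquad P_{\overline A}=P_A,\qquad
R_{\overline A}=t^{-2l(A)}R_A .$$
Since we already know that $l(K)=0$ for a slice diagram $K$, it remains to show
that $P_K=R_K=0$.

Take the pairing of Theorem \ref{main} and fix one of its blocks. As
$\dim\Phi_\cP=|\cP|+1$, there is a real function $z\in\Phi_\cP$ with $j_c=\pm1$
for the chords of this block and $j_c=0$ for the other even chords.

The function $y=sz$ does not change at odd ends. At an end $u$ of an even chord
$c$ it jumps by $s(u^+)j_c$. Let $\delta_c$ be the jump at the first end of
$c$. The jump at the second end is $-\delta_c$ if $c$ is of the first kind, and
$\delta_c$ if $c$ is of the second kind. The jumps add up to zero. Hence the
block consists either of one or two chords of the first kind, or of two chords
of the second kind with opposite values of $\delta$.

Both $s$ and $z$ lie in $\Phi_\cP$, so
$$0=Q_K(s+z)-Q_K(s)-Q_K(z)=\sum_{u\ {\rm odd\ end}}\eps(u)s(u)s(u^*)\,y(u).$$
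Summing by parts and using $l(K)=0$, we obtain
$$\sum_{\text{first kind}}\delta_c\,(H(v)-H(u))
-\sum_{\text{second kind}}\delta_c\,(H(u)+H(v))=0,$$
where the sums are over the chords of the block. Thus a single chord has
$H(u)=H(v)$. Two chords of the first kind have equal values of $|H(v)-H(u)|$,
and two chords of the second kind have equal values of $H(u)+H(v)$. In each
case the block contributes zero to $P_K$ and to $R_K$.
\end{proof}

\begin{thm}\label{group}
The group $\cC$ is neither commutative nor finitely generated. Its subgroup
generated by $J_1,J_2,\dots$ maps onto a free abelian group of infinite rank.
\end{thm}

\begin{proof}
Let $A=c\,J\,x\,d\,c\,y\,d\,y\,x$, where $c,d,x,y$ do not occur in $J$. The
chords of the second kind are $c=\{1,14\}$ and $d=\{13,16\}$. The factor $J$ is
shifted by one position, so it contributes $-8$ to $H$. The first ends of $x$
and $y$ contribute $-1$ and $+1$, respectively. So $H(1)=0$, $H(13)=H(14)=-9$,
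$H(16)=-8$, and
$$R_A=t^{-9}+t^{-17}.$$
Since $R_J=0$ and $l(J)=8$, we get $R_{JA}=t^{16}R_A\ne R_A=R_{AJ}$. Thus $\cC$
is not commutative.

Each bridge of $J_k$ contributes $4$ to the change of $H$ inside the even
chord, so $P_{J_k}=t^{4k}$. The homomorphism $P$ therefore has an
infinite-dimensional image over $\Z_2$, and $\cC$ is not finitely generated.

A product of diagrams $J_k$ and $\overline{J_k}$ has the form
$Q=\sum_iw_i(p_i-r)^2$. Here $w_i=k$ for a factor $J_k$, and $w_i=-k$ for a
factor $\overline{J_k}$. Suppose that the product is slice. For each block of
the pairing of Theorem \ref{main}, take $z\in\Phi_\cP$ with $r=0$, with
$j=\pm1$ on the block and $j=0$ elsewhere. Then $Q(z)$ is the sum of the $w_i$
over the block, and this sum must vanish. So the factors split into pairs
$J_k,\overline{J_k}$. Hence the exponent sums of the $J_k$ are well defined on
the subgroup, and they give the required map.
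\end{proof}

\begin{rk}
Chrisman \cite{Ch} proved that the concordance group of long virtual knots is
not commutative. Forgetting all the information at crossings maps that group
onto $\cC$. So the first assertion of Theorem \ref{group} strengthens his
result.
\end{rk}

\section{Further Directions and Unsolved Problems}

\subsection{The unrestricted slice genus}

We do not know any free knot with $sg(K)\ge2$. The difficulty lies in the
surfaces which are not checkerboard. Their double lines cannot be divided into
even and odd ones as above, and Statement \ref{one} shows that a single handle
can absorb an arbitrarily large signature. Is $sg$ bounded?

\subsection{Diagrams with crossings of one parity}

Our form measures how the odd chords are placed relative to the even ones. It
vanishes if all chords are odd, which is the case studied in \cite{FM1}. It
also vanishes if all chords are even. Is there a non-slice free knot with only
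even crossings?

\subsection{The cobordism group}

The invariants $l$, $P$, $R$ define a homomorphism from $\cC$ to a metabelian
group. They use only the products of $s$ with other vectors, and they vanish on
the non-slice knots $K_k$. It would be interesting to describe the quotient of
$\cC$ detected by the whole of Theorem \ref{main}, and to decide whether $\cC$
contains a free subgroup of rank two.

\end{document}
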